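# Chromatic descent in algebraic K-theory without the transfer hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clausen, Mathew, Naumann and Noel proved that telescopically localized additive invariants satisfy descent along a finite map of $\mathbb E_\infty$-rings, provided the transfer on $K_0\otimes\mathbb Q$ is surjective. We replace this hypothesis by a condition on ranks at points of characteristic zero, which holds automatically for Galois extensions. In particular, every finite Galois extension of $p$-local $\mathbb E_\infty$-rings satisfies descent for every additive invariant at every positive height. We also show that the transfer hypothesis holds for all Galois extensions of rational rings, and we give a Galois extension for which it fails.

## 1. Introduction

Rings are $\mathbb E_\infty$-rings unless stated otherwise, and $K$ is connective K-theory. For $n\ge1$, $T(n)$ is a height $n$ telescope at a prime $p$. We take $L_{T(0)}$ to be rationalization.

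An *additive invariant over $A$* is a functor from small idempotent-complete $A$-linear stable $\infty$-categories to spectra that sends split-exact sequences to cofiber sequences. It need not preserve filtered colimits. Examples are connective and nonconnective K-theory, $\mathrm{THH}$ and $\mathrm{TC}$.

A ring map $A\to B$ *satisfies $T(n)$-descent* if, for every additive invariant $F$ over $A$, both maps
$$L_{T(n)}F(A)\to L_{T(n)}\operatorname{Tot}F(B^{\otimes_A\bullet+1})\to \operatorname{Tot}L_{T(n)}F(B^{\otimes_A\bullet+1})$$
are equivalences. For a $G$-Galois extension in the sense of Rognes [Rog], the totalizations are homotopy fixed points for $G$.

### Previous results

The main theorem of [CMNN20, Theorem 5.1] gives descent at all heights when $B$ is perfect over $A$ and

$$\text{the transfer } K_0(B)\otimes\mathbb Q\to K_0(A)\otimes\mathbb Q\text{ is surjective.}\tag{T}$$

For Galois extensions this is their Condition A. They verify it in examples, often using special finite complexes. They leave it open for topological automorphic forms, and remark that they know no Galois extension violating it [CMNN20, §5.3].

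Later unconditional results concern $T(n)$-local Galois extensions at the single height $n+1$. Descent for $L_{T(n+1)}K$ was proved for $p$-groups in [CMNN24] and extended to higher $p$-groups in [BCSY]. Burklund and Clausen have announced it for all finite groups; see [Jin, Remark 3.30]. These results do not address heights $\le n$. At those heights, the general results I know all assume (T) or a related condition on $K_0$.

### New results

A *rational point* of $A$ is a ring map $x\colon A\to\kappa[u^{\pm1}]$, where $\kappa$ is a field of characteristic zero and $|u|=2$. For a perfect module $V$, write $V_x$ for its base change. Its *rank* at $x$ is $\dim_\kappa\pi_0V_x-\dim_\kappa\pi_1V_x$.

**Theorem A.** *Let $A\to B$ be a ring map. Suppose some $B$-module $V$ is perfect over $A$ and has nonzero rank at every rational point of $A$.*

1. *$A\to B$ satisfies $T(n)$-descent for every prime and every $n\ge2$.*
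2. *If $A$ is $p$-local, it also satisfies $T(1)$-descent at $p$. More generally, this holds whenever $[V]$ divides a nonzero integer in $K_0(A[1/p])$.*
3. *For some $N\ge1$, the map $A[1/N]\to B[1/N]$ satisfies $T(n)$-descent for all primes and all $n\ge0$.*

Condition (T) supplies a $V$ whose class is a nonzero integer. So Theorem A contains the descent statement of [CMNN20] at every positive height.

**Theorem B.** *Every Galois extension $A\to B$ with finite group, faithful or not, satisfies the hypothesis of Theorem A with $V=B$. Hence it satisfies $T(n)$-descent*

- *for all $n\ge2$, with no assumption on $A$;*
- *for all $n\ge1$ at the prime $p$, if $A$ is $p$-local;*
- *for all $n\ge0$, if $A$ is rational. In this case (T) holds.*

This covers, at all positive heights, the $p$-local Galois extensions coming from topological automorphic forms. The main algebraic input is the following theorem, which has no connectivity or finiteness assumption on $A$.

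**Theorem C.** *Let $A$ be a rational ring. A class in $K_0(A)$ is nilpotent if and only if its rank is zero at every rational point.*

The restrictions at heights $0$ and $1$ in Theorem B cannot be dropped.

**Theorem D.** *For every prime $\ell$, the map $A=(\mathbb Z/\ell^2)^{hC_\ell}\to B=\mathbb Z/\ell^2$ is a $C_\ell$-Galois extension violating (T). The map $L_{T(n)}K(A)\to(L_{T(n)}K(B))^{hC_\ell}$ is not an equivalence for $n=0$, nor for $n=1$ at any prime $p\ne\ell$.*

This extension is not faithful, and I do not decide whether (T) holds for all faithful extensions. Also, a $T(n)$-local Galois extension need not be Galois before localization, so Theorem B does not subsume the Burklund–Clausen result.

### Results used

**(N)** [BSY, height zero] Over a rational ring, a map of perfect modules that vanishes at every rational point is $\otimes$-nilpotent. Hence a pointwise zero perfect module is zero, and a pointwise zero endomorphism of a perfect module is nilpotent.

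**(H)** [MNN], [Hahn] A rationally trivial ring is $T(1)$-acyclic. A $T(n)$-acyclic ring is $T(n+1)$-acyclic.

**(P)** [LMMT, Theorem A] A map of $\mathbb E_1$-rings that is an $(\mathbb S[1/p]\oplus T(1))$-equivalence induces a $T(1)$-equivalence on $K$. For $n\geq2$, a $(T(1)\oplus\dots\oplus T(n))$-equivalence induces a $T(n)$-equivalence on $K$.

**(TC)** The functor $\mathrm{TC}/p$ preserves colimits of connective cyclotomic spectra [CMM, Theorem 2.7]. For such a spectrum $Y$, $\mathrm{TC}(Y)/p$ is the fiber of a map $Y^{hS^1}/p\to Y^{tS^1}/p$ [NS]. The trace $K\to \mathrm{TC}$ is lax symmetric monoidal [BGT14]. Its fiber is unchanged by a map of connective $\mathbb E_1$-rings that is surjective on $\pi_0$ with nilpotent kernel [DGM].

Verdier quotients are always idempotent-completed. The sequence $K_0(\mathcal I)\to K_0(\mathcal C)\to K_0(\mathcal C/\mathcal I)$ is exact, and for $Y\in\mathcal C/\mathcal I$ the object $Y\oplus Y[1]$ lifts to $\mathcal C$ [Tho].

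## 2. A concentration lemma

The next proposition is modelled on the Atiyah–Segal and Thomason localization theorems. Its main point is that classes of odd degree are allowed.

Let $\mathcal G=\mathrm{Perf}(B\mathbb G_m)$ over $\mathbb Q$. Let $\mathcal D$ be a small idempotent-complete stably symmetric monoidal $\infty$-category with an exact symmetric monoidal functor $\mathcal G\to\mathcal D$. Let $L\in\mathcal D$ be the image of a generating character.

For a map $\xi\colon M\to\mathbf 1$ in $\mathcal D$, put
$$\mathbf 1/\!/\xi=\mathbf 1\otimes_{\operatorname{Sym}M}\mathbf 1\in\mathrm{CAlg}(\operatorname{Ind}\mathcal D),$$
where the two maps are induced by $\xi$ and $0$. This is the universal commutative algebra with a nullhomotopy of $\xi$. Write $\mathcal D/\!/\xi$ for its category of compact modules.

**Proposition 2.1.** *Suppose $M$ is a retract of a finite iterated extension of shifts of $L$. Then every element of the kernel of $K_0(\mathcal D)\to K_0(\mathcal D/\!/\xi)$ is killed by a power of $1-[L]$.*

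*Proof.* If $r\colon\widetilde M\to M$ is a retraction, there is an algebra map $\mathbf 1/\!/\xi\to\mathbf 1/\!/\xi r$. So we may assume that $M$ itself is an iterated extension. Killing $\xi$ one cell at a time reduces us to $M=L[k]$. The even shift $L[2]$ also comes from a symmetric monoidal functor out of $\mathcal G$, and it has the same class as $L$. So we may assume $k\in\{0,-1\}$.

If $k=0$, the underlying object of $\mathbf 1/\!/\xi$ is the cofiber of $L\to\mathbf 1$. Extension followed by restriction of scalars is then multiplication by $1-[L]$, which proves this case. Assume now that $k=-1$.

*Step 1: compactification.* Let $H=\mathbb G_a\rtimes\mathbb G_m$ be the affine group over $\mathbb Q$. Its representations are graded vector spaces with a locally nilpotent operator $\partial$ of degree $1$. Identify $L$ with the character of degree $-1$, and put $q=[L]^{-1}$.

The characters generate $\mathrm{Perf}(BH)$, and $R\Gamma(\mathbb G_a,\mathbb Q)=\mathbb Q\oplus L[-1]=\operatorname{Sym}(L[-1])$. Thus $\mathrm{Perf}(BH)$ is the category of perfect graded $\operatorname{Sym}(L[-1])$-modules. The map $\xi$ therefore gives a symmetric monoidal functor $\mathrm{Perf}(BH)\to\mathcal D$, and
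$$\mathcal D/\!/\xi=\mathcal D\otimes_{\mathrm{Perf}(BH)}\mathcal G .$$

Let $H$ act on $P=\mathbb P^1$ with open orbit $H/\mathbb G_m$ and fixed point $\infty$. Choose a coordinate $z$ at $\infty$ of degree $1$ with $\partial z=z^2$. There is a $\mathrm{Perf}(BH)$-linear Verdier sequence
$$\mathcal T\to\mathrm{Perf}(P/H)\to\mathcal G,\tag{2.1}$$
where $\mathcal T$ consists of the complexes supported at $\infty$. It remains a Verdier sequence after base change to $\mathcal D$, because $\mathrm{Perf}(BH)$ is rigid.

Put $P_m=\operatorname{Spec}\mathbb Q[z]/z^m$. Pushforward gives an equivalence
$$\operatorname{colim}_m D^b_{\mathrm{coh}}(P_m/H)\simeq\mathcal T.\tag{2.2}$$
Indeed, both sides are generated by character twists of the residue field. For $m\geq 2$, the transition maps on $\operatorname{Ext}^i_{\mathbb Q[z]/z^m}(\mathbb Q,\mathbb Q)$ are bijective for $i\le1$ and zero for $i\ge2$. So the colimit is $\operatorname{Ext}^*_{\mathbb Q[z]}(\mathbb Q,\mathbb Q)$, and $H$-cohomology commutes with this colimit.

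Let $h\in K_0(P/H)$ be the class of the ideal sheaf of $\infty$, and let $\pi\colon P/H\to BH$ be the projection. Since $1-h=[\mathcal O_\infty]$ and $h|_\infty=q$, we have
$$(1-h)(q-h)=0,\qquad \pi_*1=1,\qquad\pi_*h=0.\tag{2.3}$$

*Step 2: in $K_0(\mathrm{Perf}(P_m/H))$, the element $(1-q)^m$ is divisible by $1-h$.* Consider the graded algebra
$$U=\mathbb Q\langle z,\partial\rangle/(\partial z-z\partial-z^2).$$
It embeds in the Weyl algebra by $\partial=z\theta$, where $\theta=z\,d/dz$. Put $U_m=U/z^mU$; the ideal is two-sided.

For a list of integers $r=(r_1,\dots,r_d)$, put $n_i=r_i+i-1$ and
$$\Pi(r)=(\partial-n_dz)\cdots(\partial-n_1z)=z^d\prod_{i=1}^d(\theta-r_i).$$
This element is homogeneous and monic in $\partial$. Hence $U_m/U_m\Pi(r)$ is an equivariant vector bundle of rank $d$ on $P_m$.

The factorization filters this bundle by the line bundles $U_m/U_m(\partial-n_iz)$, with generators placed in degree $i-1$. Since $\partial(z^n)=nz\cdot z^n$, these have classes $q^{i-1}(h/q)^{n_i}$. Therefore
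$$[U_m/U_m\Pi(r)]\equiv\sum_iq^{-r_i}\pmod{1-h}.\tag{2.4}$$

Let $r$ list the integer $-j$ with multiplicity $\binom mj$, for each even $j\in[0,m]$. Define $r'$ in the same way using odd $j$. Both lists have length $d=2^{m-1}$, and their power sums agree in degrees less than $m$. Thus $\prod(\theta-r_i)-\prod(\theta-r'_i)$ has degree at most $d-m$.

Since $\partial^j=z^j\theta(\theta+1)\cdots(\theta+j-1)$, it follows that $\Pi(r)-\Pi(r')\in z^mU$. The two bundles are therefore equal, and (2.4) gives $(1-q)^m\equiv0$.

*Step 3.* Let $s\in K_0(\mathcal D)$ lie in the kernel. By (2.1) and (2.2), $\pi^*s$ comes from
$$K_0\big(\mathcal D\otimes_{\mathrm{Perf}(BH)}D^b_{\mathrm{coh}}(P_m/H)\big)$$
for some $m$. This group is a module over $K_0(\mathrm{Perf}(P_m/H))$. So Step 2 gives $(1-q)^m\pi^*s=(1-h)w$ for some $w$. Multiply by $q-h$ and apply $\pi_*$. By (2.3), $q(1-q)^ms=0$. ∎

## 3. Proof of Theorem C

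In this section $A$ is rational. Call a perfect module *even* or *odd* if all its fibers at rational points have homotopy only in even or odd degrees, respectively. Call it *split* if it is a sum $E\oplus O$ of an even and an odd module. This is the finite-dimensionality of Kimura and O'Sullivan. For related results on tensor-nilpotence, see [Hys].

The fibers of a perfect module have bounded dimension. So if $O$ is odd, then $\operatorname{Sym}^jO=0$ for $j\gg0$ by (N).

If $E$ is even and $\phi\colon E\to A$ is a map, then $A/\!/\phi$ has an exhaustive filtration with quotients $\operatorname{Sym}^j(E[1])$. It is therefore a perfect $A$-module. Its fiber at $x$ is nonzero exactly when $\phi_x=0$.

**Lemma 3.1.** *If $A\ne0$ and $W$ is perfect, there is a nonzero commutative $A$-algebra $A'$, perfect as an $A$-module, such that $W\otimes_AA'\simeq E\oplus O$. Here $E$ is even, $O$ is odd, and both have constant rank.*

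*Proof.* We may repeatedly replace $A$ by a nonzero commutative algebra that is perfect over it.

We first treat finite cell modules, by induction on the number of cells. After shifting, we must split the cofiber of a map $\phi=(\phi_E,\phi_O)\colon A\to E\oplus O$.

If $A/\!/\phi_E^\vee\ne0$, pass to this algebra. The cofiber becomes $E\oplus\operatorname{cofib}(\phi_O)$, which is split.

Otherwise $\phi_E$ is nonzero at every point, so $E_1=\operatorname{cofib}(\phi_E)$ is even. There is a cofiber sequence
$$O\to\operatorname{cofib}(\phi)\to E_1\xrightarrow{\delta}O[1].$$
The map $\delta$ factors through $\phi_O[1]$, so it vanishes at every point. Its adjoint $E_1\otimes (O[1])^\vee\to A$ has even source. Killing this adjoint gives a nonzero perfect algebra over which the sequence splits.

Next, retracts of split modules are split. By (N), the pointwise zero endomorphisms of $E\oplus O$ form a nil ideal. This ideal contains the off-diagonal entries. Every idempotent is thus congruent modulo this ideal to a diagonal idempotent, and hence is conjugate to one.

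Finally, $\dim E\in\pi_0A$ takes finitely many integer values at points. By (N), a product of distinct factors $\dim E-j$ is nilpotent. So $A$ is a finite product of rings over which $E$ has constant rank. The same holds for $O$, and we pass to a nonzero factor. ∎

*Proof of Theorem C.* Rank at a point is a ring homomorphism to $\mathbb Z$, so nilpotent classes have rank zero. Conversely, suppose $\alpha=[V]$ has rank zero everywhere and is not nilpotent.

By Zorn's lemma, choose a thick subcategory $\mathcal I\subset\mathrm{Perf}(A)$ that is maximal subject to no power of $\alpha$ coming from $K_0(\mathcal I)$. The quotient is $\mathrm{Perf}(\bar A)$ for a commutative $A$-algebra $\bar A$. Replace $A$ by $\bar A$. Then $\alpha$ is still not nilpotent, and maximality gives:

$$\text{every nonzero thick subcategory of }\mathrm{Perf}(A)\text{ contains an object of class }\alpha^k\text{ for some }k.\tag{3.1}$$

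Choose a homomorphism $\chi\colon K_0(A)\to\Omega$ to a field with $\chi(\alpha)\ne0$. For a graded module $N$ with perfect pieces and weights bounded below, put
$$\operatorname{Hilb}(N)=\sum_w\chi(N_w)t^w\in\Omega((t)).$$
For a perfect module $W$, placed in weight $1$, put $\sigma_W=\operatorname{Hilb}(\operatorname{Sym}W)$.

*Step 1: for every $W$, there is an integer $r(W)$ with $\sigma_W=(1-t)^{-r(W)}$.*

Choose $A',E,O$ as in Lemma 3.1. Let $\mathcal J\subset\mathrm{Perf}(A)$ be the thick subcategory generated by $A'$. Put $S=\operatorname{Sym}W$ and $S'=S\otimes_AA'$.

Let $\mathcal D$ be the category of perfect graded $S$-modules, and let $L\in\mathcal D$ be free on a generator of weight $1$. Let $\mathcal N\subset\mathcal D$ consist of the modules having only finitely many nonzero weight pieces, all lying in $\mathcal J$. This is a thick $\otimes$-ideal, since the powers of $L$ generate $\mathcal D$.

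The module $N=\operatorname{Sym}_{A'}O$ lies in $\mathcal N$. It has finitely many weights. It is perfect over $S'$, and hence over $S$, by the finite Koszul resolution on $E$.

Let $\xi\colon W\otimes_AL\to S$ be the tautological map, so that $S/\!/\xi=A$. Then $(\mathcal D/\mathcal N)/\!/\xi$ is the quotient of the category of perfect graded $A$-modules by the thick subcategory generated by $A\otimes_S\mathcal N$. That subcategory contains $A'$, the weight zero summand of $A\otimes_SN$. By (3.1), some $\alpha^k$ vanishes in $K_0((\mathcal D/\mathcal N)/\!/\xi)$.

Apply Proposition 2.1 to $\mathcal D/\mathcal N$. It gives an integer $j\geq0$ and an object $Z\in\mathcal N$ with
$$[Z]=(1-[L])^j\alpha^k\quad\text{in }K_0(\mathcal D).\tag{3.2}$$
Hence $(1-t)^j\chi(\alpha)^k\sigma_W=\operatorname{Hilb}(Z)$ is a Laurent polynomial. This shows that $\sigma_W\in\Omega[t^{\pm1},(1-t)^{-1}]$.

The same applies to $W[1]$, and the Koszul filtration gives $\sigma_W\sigma_{W[1]}=1$. So $\sigma_W$ is a unit of this ring. As a power series it has constant term $1$, and Step 1 follows.

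*Step 2: $r(V)=0$.* We use the Gorenstein symmetry of Hilbert series. Keep the notation of Step 1 with $W=V$. Since $V$ has rank zero, the fibers of $E$ and $O$ have the same dimension $a$.

Let $\omega=\operatorname{Hom}_S(A,S)$, a graded $A$-module. We claim that $\omega\otimes_AA'=\operatorname{Hom}_{S'}(A',S')$ is perfect and concentrated in weight zero.

Put $\Lambda=\operatorname{Sym}_{A'}O$. Checking at points shows that $\Lambda_i=0$ for $i>a$, and that multiplication identifies $\Lambda$ with $\operatorname{Hom}_{A'}(\Lambda,\Lambda_a)$. Here $\Lambda_a$ has weight $a$. Since $S'=\operatorname{Sym}E\otimes_{A'}\Lambda$, we get
$$\operatorname{Hom}_{S'}(A',S')\simeq\operatorname{Hom}_{\operatorname{Sym}E}(A',\operatorname{Sym}E)\otimes_{A'}\Lambda_a .$$
The module $A'$ is perfect over $\operatorname{Sym}E$. So the first factor has perfect weight pieces and commutes with base change. At each point it is concentrated in weight $-a$, by the usual calculation for a polynomial ring in $a$ variables. The claim follows from (N).

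It follows that $\omega\otimes Y$ is perfect and of weight zero for every $Y\in\mathcal J$. By (3.1), choose $Y_0\in\mathcal J$ with $\chi(Y_0)\neq0$, and put $c=\chi(\omega\otimes Y_0)/\chi(Y_0)$. Evaluating $\chi(\omega\otimes Y\otimes Y_0)$ in two ways gives
$$\chi(\omega\otimes Y)=c\,\chi(Y)\qquad(Y\in\mathcal J).$$

Thick ideals in rigid categories are closed under duality. Thus $Z'=\operatorname{Hom}_S(Z,S)$ lies in $\mathcal N$. By (3.2), its class is $(1-[L]^{-1})^j[V^\vee]^k$. Since $(\operatorname{Sym}^wV)^\vee=\operatorname{Sym}^w(V^\vee)$, we obtain
$$\sum_w\chi\big((Z'_w)^\vee\big)t^w=(1-t^{-1})^j\chi(\alpha)^k\sigma_{V^\vee}.\tag{3.3}$$

Filter $Z'$ by weight and dualize. This gives a finite filtration of $Z$ whose quotients are $\omega\otimes(Z'_w)^\vee$, placed in weight $-w$. Hence
$$\operatorname{Hilb}(Z)=c\sum_w\chi\big((Z'_w)^\vee\big)t^{-w}.$$
Now use (3.2), and (3.3) with $t$ replaced by $t^{-1}$. After cancelling $(1-t)^j\chi(\alpha)^k$, we have
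$$(1-t)^{-r(V)}=c\,(1-t^{-1})^{-r(V^\vee)}\quad\text{in }\Omega(t).$$
Comparing orders at $t=0$ gives $r(V^\vee)=0$, and then $r(V)=0$.

Thus $\sigma_V=1$. Its coefficient of $t$ is $\chi(\alpha)\neq0$, a contradiction. ∎

**Corollary 3.2.** *Let $A$ be any ring, and let $V$ be a perfect module of nonzero rank at every rational point. Then $[V]$ divides a nonzero integer in $K_0(A_{\mathbb Q})$, and also in $K_0(A[1/N])$ for some $N\geq1$.*

*Proof.* The ranks are bounded in absolute value by some $b$. By Theorem C, $\prod_{0<|j|\le b}([V]-j)$ is nilpotent in $K_0(A_{\mathbb Q})$. Expanding a vanishing power proves the first claim. The second follows because $K_0$ commutes with filtered colimits. ∎

## 4. From $A[1/p]$ to $A$

**Theorem 4.1.** *Let $A$ be any ring, and let $V$ be a perfect module whose class divides a nonzero integer in $K_0(A[1/p])$. Let $\Phi$ be a commutative $K(A)$-algebra in which $[V]=0$. Then $\Phi$ is $T(n)$-acyclic for all $n\ge1$.*

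**Lemma 4.2.** *Let $X$ be a connective commutative algebra in cyclotomic spectra whose underlying spectrum is $T(1)$-acyclic. Let $Q$ be a connective $\mathbb E_1$-ring with $p$ nilpotent in $\pi_0Q$. Then $\mathrm{TC}(X\otimes\mathrm{THH}(Q))$ is $T(1)$-acyclic.*

*Proof.* Write $Q$ as a filtered colimit of compact connective $\mathbb E_1$-rings. The element $p$ is nilpotent at some stage. By (TC), we may therefore assume that $Q$ is compact. Then $Q$ is a perfect bimodule over itself [HA, §7.3.5].

Let $Z=\operatorname{End}_{Q\otimes Q^{\mathrm{op}}}(Q)$ be the center of $Q$. Perfectness gives
$$Z[1/p]=\operatorname{Hom}_{Q\otimes Q^{\mathrm{op}}}(Q,Q[1/p])=0.$$
So $X\otimes Z$ is $(\mathbb S[1/p]\oplus T(1))$-acyclic. By (P), $K(X\otimes Z)$ is $T(1)$-acyclic.

The center comes with an $\mathbb E_1$-map $Z\otimes Q\to Q$ that restricts to the identity of $Q$ [HA, §5.3.1]. Also, $\mathrm{THH}(X)$ is the free ring with $S^1$-action on the underlying ring of $X$ [MSV]. So there is an $S^1$-equivariant ring map $\mathrm{THH}(X)\to X$.

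Put $Y=X\otimes\mathrm{THH}(Q)$. These two maps give an $S^1$-equivariant pairing
$$\mathrm{THH}(X\otimes Z)\otimes Y\simeq\big(\mathrm{THH}(X)\otimes X\big)\otimes\mathrm{THH}(Z\otimes Q)\to Y,$$
whose restriction along the unit of $\mathrm{THH}(X\otimes Z)$ is the identity.

Composing with the trace $K(X\otimes Z)\to\mathrm{THH}(X\otimes Z)^{hS^1}$ shows that $Y^{hS^1}$ is a retract of $K(X\otimes Z)\otimes Y^{hS^1}$. The same holds for $Y^{tS^1}$. Both spectra are therefore $T(1)$-acyclic, and (TC) finishes the proof. No compatibility between the pairing and the Frobenius is needed. ∎

*Proof of Theorem 4.1.* By (H), it suffices to treat $n=1$. Bounded above spectra are $T(1)$-acyclic, so we may assume that $\Phi$ is connective.

*Step 1: a connective model.* Trace methods need connective input. We use the additive $\infty$-category underlying $\mathcal C=\mathrm{Perf}(A)$, in the spirit of [LMMT].

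Let $\mathcal C^\flat$ be the category of compact objects among the finite-product-preserving functors $\mathcal C^{\mathrm{op}}\to\mathrm{Sp}$, with Day convolution. The Yoneda functor $j\colon\mathcal C\to\mathcal C^\flat$ satisfies $\hom(jM,jM')=\tau_{\ge0}\hom(M,M')$. There is an exact symmetric monoidal functor $\mathcal C^\flat\to\mathcal C$ sending $jM$ to $M$. It is the filtered colimit of the functors
$$\mathrm{Perf}(\tau_{\ge0}\operatorname{End}M)\to\mathrm{Perf}(\operatorname{End}M),\tag{4.1}$$
where $M$ runs over the sums of finite sets of objects of $\mathcal C$. So $\mathrm{THH}(\mathcal C^\flat)$ is connective, and its map to $\mathrm{THH}(A)$ is a $T(1)$-equivalence.

Put $k=K(\mathcal C^\flat)$. The trace is adjoint to a map $k^{\mathrm{triv}}\to\mathrm{THH}(\mathcal C^\flat)$ of commutative algebras in cyclotomic spectra. Define
$$X=\mathrm{THH}(\mathcal C^\flat)\otimes_{k^{\mathrm{triv}}}\Phi^{\mathrm{triv}}.$$
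This is connective, and it is $T(1)$-equivalent to the ring $\mathrm{THH}(A)\otimes_k\Phi$.

The class $[jV]\in\pi_0k$ maps to zero in $\pi_0\Phi$. By hypothesis, it maps to a unit in $\pi_0\mathrm{THH}(A_{\mathbb Q})=\pi_0\mathrm{THH}(A)\otimes\mathbb Q$. Thus $\mathrm{THH}(A)\otimes_k\Phi$ is rationally trivial. By (H), $X$ is $T(1)$-acyclic.

*Step 2: torsion modules.* Put $R=\operatorname{End}(\mathbb S/p)$ and $R_0=\tau_{\ge0}R$. Then $\mathcal C_{\mathrm{tors}}=\mathcal C\otimes\mathrm{Perf}(R)$ is the kernel of $\mathrm{Perf}(A)\to\mathrm{Perf}(A[1/p])$. Consider the $k$-linear maps
$$K(\mathcal C_{\mathrm{tors}})\leftarrow K(\mathcal C^\flat\otimes \mathrm{Perf}(R_0))\to\mathrm{TC}(\mathcal C^\flat\otimes\mathrm{Perf}(R_0)).\tag{4.2}$$
Both are $T(1)$-equivalences. By (4.1) and (TC), we can check this on the rings $Q=(\tau_{\ge0}\operatorname{End}M)\otimes R_0$.

- The map $Q\to\operatorname{End}M\otimes R$ is a $T(1)$-equivalence, and $p$ is nilpotent in both rings. So (P) handles the left map.
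- The fiber of $K(Q)\to\mathrm{TC}(Q)$ agrees with the fiber for $\pi_0Q/p$. That fiber is a module over the $T(1)$-acyclic ring $K(\mathbb F_p)$. This handles the right map.

The natural map
$$\mathrm{TC}(\mathcal C^\flat\otimes\mathrm{Perf}(R_0))\otimes_k\Phi\to\mathrm{TC}(X\otimes\mathrm{THH}(R_0))$$
is an equivalence mod $p$. To see this, regard both sides as functors of a connective $k$-module $\Phi$. They preserve colimits mod $p$ by (TC), and they agree on $k$.

By Lemma 4.2 and (4.2), $K(\mathcal C_{\mathrm{tors}})\otimes_k\Phi$ is $T(1)$-acyclic. Base change along $K(A)\otimes_k\Phi\to\Phi$ shows that $K(\mathcal C_{\mathrm{tors}})\otimes_{K(A)}\Phi$ is $T(1)$-acyclic too.

*Step 3.* The localization sequence $K(\mathcal C_{\mathrm{tors}})\to K(A)\to K(A[1/p])$ is a cofiber sequence up to a discrete error term. Hence
$$\Phi\to K(A[1/p])\otimes_{K(A)}\Phi$$
is a $T(1)$-equivalence. In the target, $[V]$ vanishes and also divides a nonzero integer. The target is therefore rationally trivial, and so it is $T(1)$-acyclic by (H). ∎

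## 5. Proof of Theorem A

We use the motivic argument of [CMNN20]. Let $\mathcal M$ be the category of compact objects in the category of additive $A$-linear motives of [CMNN20, §3]. We take the cardinal bound there large enough to include $\mathrm{Perf}(B)$.

The category $\mathcal M$ is stably symmetric monoidal, and each additive invariant $F$ induces an exact functor on it. There is a ring map $K(A)\to\operatorname{End}_{\mathcal M}(\mathbf 1)$ sending $[M]$ to the class of the functor $M\otimes_A-$ [BGT14, HSS].

Let $b\in\mathrm{CAlg}(\mathcal M)$ be the motive of $\mathrm{Perf}(B)$, and let $\mathcal I$ be the thick $\otimes$-ideal it generates. Put
$$\Phi=\operatorname{End}_{\mathcal M/\mathcal I}(\mathbf 1).$$
This is a commutative $K(A)$-algebra. The functor $V\otimes_A-$ factors $A$-linearly through $\mathrm{Perf}(B)$, so $[V]=0$ in $\pi_0\Phi$.

**Lemma 5.1.** *If $n\geq1$ and $\Phi$ is $T(n)$-acyclic, then $A\to B$ satisfies $T(n)$-descent.*

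*Proof.* Write $T(n)=J[v^{-1}]=L_n^fJ$, with $J$ a finite complex of type $n$. In $\mathcal M/\mathcal I$ we have
$$\operatorname{End}(J\otimes\mathbf 1)[v^{-1}]=J^\vee\otimes T(n)\otimes\Phi=0.$$
So some power $v^i$ is null on $J\otimes\mathbf 1$ in the quotient. It follows that $J\otimes\mathbf 1$ lies in the thick subcategory of $\mathcal M$ generated by $\mathcal I$ and $(J/v^i)\otimes\mathbf 1$.

For $m\in\mathcal M$, consider the tower
$$\tau(m)=\big\{\operatorname{cofib}\big(F(m)\to\operatorname{Tot}_sF(m\otimes b^{\otimes\bullet+1})\big)\big\}_s .$$
Call a tower *nilpotent* if all composites of some fixed number of transition maps are null. Consider the objects $m$ for which $L_n^f\tau(m)$ is nilpotent and $L_n^f\lim\tau(m)=0$. They form a thick subcategory.

This subcategory contains $\mathcal I$, since $\tau(m)$ itself is nilpotent for $m\in\mathcal I$ [CMNN20, §2.3]. It contains $(J/v^i)\otimes\mathbf 1$, since $L_n^f(J/v^i)=0$. Hence it contains $J\otimes\mathbf 1$.

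Therefore $T(n)\otimes\lim\tau(\mathbf 1)=0$, so the first descent map is an equivalence. Moreover, the tower $J\otimes L_{T(n)}\tau(\mathbf 1)=T(n)\otimes\tau(\mathbf 1)$ is nilpotent. The $T(n)$-local spectrum $\lim L_{T(n)}\tau(\mathbf 1)$ is thus killed by $J$, so it vanishes. This says that the composite of the two descent maps is an equivalence. ∎

*Part (2).* The general statement follows from Theorem 4.1 and Lemma 5.1. If $A$ is $p$-local, then $A[1/p]=A_{\mathbb Q}$, and Corollary 3.2 supplies the hypothesis.

*Part (1).* Corollary 3.2 and Theorem 4.1, applied to $A_{(p)}$, show that $K(A_{(p)})\otimes_{K(A)}\Phi$ is $T(n)$-acyclic. For $n\ge2$, the map $K(A)\to K(A_{(p)})$ is a $T(n)$-equivalence by (P). So $\Phi$ is $T(n)$-acyclic, and Lemma 5.1 applies.

*Part (3).* Choose $N$ as in Corollary 3.2. After inverting $N$, the functor $V\otimes_B-$ is surjective on $K_0\otimes\mathbb Q$. The descent theorem of [CMNN20, §4] applies to any such linear functor and gives descent at all heights. ∎

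## 6. Proof of Theorem B

Let $A\to B$ be $G$-Galois. Thus $A=B^{hG}$ and $B\otimes_AB=\prod_GB$. The module $B$ is perfect over $A$ [Rog, Proposition 6.2.1].

Let $x$ be a rational point of $A$. If $B_x\neq0$, then $B_x$ has a rational point by (N). Over that point $B$ becomes a product of $|G|$ copies of the base, so $B$ has rank $|G|$ at $x$.

It remains to show that $B_x\ne0$. This is clear for faithful extensions. In general it follows from the next lemma.

**Lemma 6.1.** *The map $A_{\mathbb Q}\to(B_{\mathbb Q})^{hG}$ is an equivalence. In particular, $A_{\mathbb Q}$ is a module retract of $B_{\mathbb Q}$.*

*Proof.* Let $C\subset G$ have prime order, and put $R=(B^{tC})_{\mathbb Q}$. We first show that $R=0$.

The Tate diagonal [NS, §§III.1, III.3] and the equivariant multiplication $B^{\otimes C}\to B$ give a ring map
$$\varphi\colon B\to(B^{\otimes C})^{tC}\to B^{tC},$$
natural in $B\in\mathrm{CAlg}^{BC}$. Since $C$ is abelian, it acts on $B$ as an object of $\mathrm{CAlg}^{BC}$, through the multiplication $C\times C\to C$. The induced action on $B^{tC}$ is trivial, as the change of coordinates $(a,b)\mapsto(ab,b)$ shows. So $\varphi\colon B\to R$ is equivariant for the trivial action on $R$.

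Because $R$ is rational, $R^{BC}=R$. Hence the restriction of $\varphi$ to $A$ is the constant equivariant map. It follows that $\varphi$ extends to a $C$-invariant ring map
$$\textstyle\prod_GR\simeq R\otimes_AB\to R .$$
The group $C$ freely permutes the standard orthogonal idempotents of the source. Invariance forces each of them to map to zero. Their sum is $1$, so $R=0$.

Now let $\underline B$ be the Borel genuine $G$-spectrum associated with $B$. It admits multiplicative norms [BH, Theorem 1.4]. For $C\subset H\subset G$, the norm gives a ring map on geometric fixed points
$$B^{tC}=\Phi^C\underline B\simeq\Phi^HN_C^H\underline B\to\Phi^H\underline B$$
(see [HHR]). Thus $\Phi^H\underline B$ is rationally trivial for every $H\ne1$. So $\underline B_{\mathbb Q}$ is a free $G$-spectrum, and $A_{\mathbb Q}=(B_{\mathbb Q})_{hG}=(B_{\mathbb Q})^{hG}$. ∎

Theorem A now applies with $V=B$. If $A$ is rational, Corollary 3.2 gives (T). This proves Theorem B. ∎

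## 7. Proof of Theorem D

Put $C=C_\ell=\langle g\rangle$. Let $C$ act trivially on $B=\mathbb Z/\ell^2$, and put $A=B^{hC}$.

*The extension is Galois.* For every discrete commutative ring $R$ we have $R^{hC}=\mathbb Z^{hC}\otimes_{\mathbb Z}R$. Hence the base change of $A\to B$ along $\mathbb Z/\ell^2\to\mathbb F_\ell$ is $\mathbb F_\ell^{hC}\to\mathbb F_\ell$. This is Galois [Rog, Proposition 5.6.3]. The base change is conservative, so $B\otimes_AB\to\prod_CB$ is an equivalence.

*A torsion module with nontrivial Herbrand quotient.* In $\mathbb Z[C]$, put
$$x=g-1,\qquad y=1+g+\dots+g^{\ell-1},\qquad\mathfrak m=(x,y)=(x,\ell).$$
Since $\mathbb Z[C]=\mathbb Z[x]/(xy)$, the elements $x,y$ form an $\mathbb F_\ell$-basis of $\mathfrak m/\mathfrak m^2$. Define
$$W=\Big(\bigoplus_{i\ge1}(\mathbb Z[C]/\mathfrak m^2)\,a_i\Big)\Big/\big(ya_i-xa_{i+1}:i\ge1\big).$$
This module is killed by $\ell^2$. The $a_i$ form a basis of $W/\mathfrak mW$, and the $xa_i$ form a basis of $\mathfrak mW$.

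Both $x$ and $y$ have kernel $\mathfrak mW$. The image of $x$ is $\mathfrak mW$, while the image of $y$ has codimension one in $\mathfrak mW$. Therefore
$$\widehat H^{\mathrm{even}}(C;W)=\mathbb F_\ell,\qquad\widehat H^{\mathrm{odd}}(C;W)=0.$$

*A detecting functor.* Put $\Theta=\mathbb Z^{tC}$, so that $\pi_*\Theta=\mathbb F_\ell[u^{\pm1}]$ with $|u|=2$. The spectrum $W^{tC}$ is a $B^{tC}$-module, and it is free of rank one over $\Theta$. So
$$\mathrm{Perf}(A)\to\mathrm{Perf}(\Theta),\qquad M\mapsto M\otimes_AW^{tC}$$
is an exact functor sending $A$ to $\Theta$. It kills every perfect $B$-module, since $B\otimes_AB^{tC}=(\prod_CB)^{tC}=0$. Write $\lambda\colon K(A)\to K(\Theta)$ for the induced map.

We have $K_0(\Theta)=\mathbb Z$. The map $\lambda$ kills all transfers and sends $1$ to $1$. Hence (T) fails.

*Descent fails.* The class $\gamma=\ell-[B]\in K_0(A)$ vanishes in $K_0(B)$, and $\lambda(\gamma)=\ell$.

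Let $L$ be rationalization, or $L_{T(1)}$ at a prime $p\neq\ell$. Then $\ell$ is invertible, so $\pi_0(LK(B))^{hC}$ injects into $\pi_0LK(B)$. Thus $\gamma$ vanishes in $\pi_0(LK(B))^{hC}$. To see that $\gamma\neq0$ in $\pi_0LK(A)$, it suffices to show that the ring $LK(\Theta)$ is nonzero.

This is clear rationally. At height one, use the localization sequence [BL]
$$K(\mathbb F_\ell)\to K(\tau_{\ge0}\Theta)\to K(\Theta).$$
The first map sends $1$ to the class of the cofiber of $u$, which is zero. By Quillen's computation, $1\ne0$ in $\pi_0L_{T(1)}K(\mathbb F_\ell)$. So the first map is not a $T(1)$-equivalence, and $L_{T(1)}K(\Theta)\neq0$. ∎

## References

- [BL] C. Barwick, T. Lawson, *Regularity of structured ring spectra and localization in K-theory*, arXiv:1402.6038.
- [BCSY] S. Ben-Moshe, S. Carmeli, T. Schlank, L. Yanovski, *Descent and cyclotomic redshift for chromatically localized algebraic K-theory*, J. Amer. Math. Soc. 38 (2025).
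- [BGT14] A. Blumberg, D. Gepner, G. Tabuada, *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. 260 (2014).
- [BH] A. Blumberg, M. Hill, *Operadic multiplications in equivariant spectra, norms, and transfers*, Adv. Math. 285 (2015).
- [BSY] R. Burklund, T. Schlank, A. Yuan, *The chromatic Nullstellensatz*, arXiv:2207.09929.
- [CMM] D. Clausen, A. Mathew, M. Morrow, *K-theory and topological cyclic homology of henselian pairs*, J. Amer. Math. Soc. 34 (2021).
- [CMNN20] D. Clausen, A. Mathew, N. Naumann, J. Noel, *Descent in algebraic K-theory and a conjecture of Ausoni–Rognes*, J. Eur. Math. Soc. 22 (2020).
- [CMNN24] D. Clausen, A. Mathew, N. Naumann, J. Noel, *Descent and vanishing in chromatic algebraic K-theory via group actions*, Ann. Sci. Éc. Norm. Supér. 57 (2024).
- [DGM] B. Dundas, T. Goodwillie, R. McCarthy, *The local structure of algebraic K-theory*, Springer, 2013.
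- [Hahn] J. Hahn, *On the Bousfield classes of $H_\infty$-ring spectra*, arXiv:1612.04386.
- [HHR] M. Hill, M. Hopkins, D. Ravenel, *On the nonexistence of elements of Kervaire invariant one*, Ann. of Math. 184 (2016).
- [HSS] M. Hoyois, S. Scherotzke, N. Sibilla, *Higher traces, noncommutative motives, and the categorified Chern character*, Adv. Math. 309 (2017).
- [Hys] L. Hyslop, *A nilpotence theorem for rational rigid 2-rings of moderate growth*, arXiv:2605.24637.
- [Jin] Y. Jin, *Chromatic purity of dualizable categories*, arXiv:2609.26497.
- [LMMT] M. Land, A. Mathew, L. Meier, G. Tamme, *Purity in chromatically localized algebraic K-theory*, J. Amer. Math. Soc. 37 (2024).
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [MNN] A. Mathew, N. Naumann, J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015).
- [MSV] J. McClure, R. Schwänzl, R. Vogt, *$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra*, J. Pure Appl. Algebra 121 (1997).
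- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [Rog] J. Rognes, *Galois extensions of structured ring spectra*, Mem. Amer. Math. Soc. 192 (2008).
- [Tho] R. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
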